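\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{construction}{Construction}

\newcommand{\pivd}{\textsc{$\Pi$-Vertex Deletion}}
\newcommand{\vc}{\textsc{Vertex Cover}}
\newcommand{\svc}{\textsc{Subcubic Vertex Cover}}
\newcommand{\hvc}{\textsc{$h$-Star Vertex Cover}}
\newcommand{\decprob}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\begin{document}

\title{A Short Proof of the Running Time Bounds\\ for Vertex Deletion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \pivd{}, one has to decide whether a graph with $n$ vertices and $m$ edges can be brought into the class~$\Pi$ by removing at most $k$ vertices. For every nontrivial hereditary~$\Pi$, Komusiewicz [ACM Trans.~Comput.~Theory~'18] showed that the Exponential Time Hypothesis excludes a running time of~$2^{o(n)}$, and he gave a dichotomy for the dependence on~$m$. We give a short proof of his theorem. The earlier reductions select a forbidden graph by means of two nested lexicographic orders. We minimize a single integer and attach gadgets only to edges. This suffices because, after taking copies and twins, a no-instance of \vc{} retains a large induced star forest however the budget is spent. The reduction has linear size, rests on no complexity assumption, and also proves the NP-hardness theorem of Lewis and Yannakakis.
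\end{abstract}

\section{Introduction}
\label{sec:intro}

Many graph problems ask for few vertices whose removal establishes some property, such as having no edges, no cycles, or no odd cycles. We identify a property with a class~$\Pi$ of graphs, considered up to isomorphism. The class is \emph{hereditary} if it contains the induced subgraphs of its members, and \emph{nontrivial} if infinitely many graphs lie inside it and infinitely many lie outside. Each fixed~$\Pi$ defines the following problem.

\decprob{\pivd}{A graph~$G$ with $n$ vertices and $m$ edges, and an integer~$k\ge 0$.}{Does $G-S\in\Pi$ hold for some set~$S$ of at most $k$ vertices?}

When $\Pi$ is the class of edgeless graphs, this is \vc{}. Lewis and Yannakakis showed that its hardness extends to the whole family.

\begin{theorem}[\cite{LY80}]\label{thm:ly}
\pivd{} is NP-hard for every nontrivial hereditary~$\Pi$.
\end{theorem}

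Their reduction from \vc{} increases the number of vertices quadratically. Komusiewicz reduced this to a linear increase. Together with an algorithm, this gave the following classification under the Exponential Time Hypothesis (ETH).

\begin{theorem}[\cite{Kom18}]\label{thm:main}
The following hold for every nontrivial hereditary~$\Pi$.
\begin{enumerate}
\item Under the ETH, \pivd{} has no $2^{o(n+\sqrt m)}$-time algorithm.
\item If every edgeless graph is in~$\Pi$, then under the ETH it has no $2^{o(n+m)}$-time algorithm.
\item If some edgeless graph is not in~$\Pi$, then it has an algorithm with running time $2^{O(\sqrt m)}+O(n)$ exactly when $\Pi$ is recognizable in $2^{O(n)}$ time.
\item If some edgeless graph is not in~$\Pi$, then it has an algorithm with running time $2^{o(m)}+O(n)$ exactly when $\Pi$ is recognizable in $2^{o(m)}$ time.
\end{enumerate}
\end{theorem}

Our aim is a simpler proof of Theorem~\ref{thm:main}. The hard part is Statement~2. The proof in~\cite{Kom18}\footnote{All our comparisons refer to the arXiv version. We have not checked them against the journal version.} orders connected graphs lexicographically by their $\alpha$-sequences and breaks ties to get a total order. It then orders all graphs lexicographically by their components. The least forbidden graph is taken apart into edge gadgets, vertex gadgets, and a separate base graph. Finally, deletions in the base graph are traded against deletions elsewhere, and for this the \vc{} instance is first given large girth.

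Of these ingredients we keep only the edge gadgets. The reduction has two independent steps.
\begin{itemize}
\item In Section~\ref{sec:prelim}, we transform \vc{} so that either $k$ deletions can remove all edges, or any $k$ deletions leave a large induced star forest. This takes one counting argument, in which $\Pi$ does not appear.
\item In Section~\ref{sec:hardness}, we choose a forbidden graph by minimizing one integer and glue its pieces onto every edge. A surviving star forest then carries the \emph{entire} forbidden graph.
\end{itemize}
No part of the forbidden graph has to be supplied in advance by vertex gadgets or a base graph. Hence there is no need to control how many pieces or components it has, or of which types, and this was the purpose of the orders. Statements~3 and~4 are proved in Section~\ref{sec:subexp}.

The further results of~\cite{Kom18}, on restricted inputs and on connected deletion sets, are not treated here. In particular, our first step does not preserve planarity.

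\subparagraph{Related Work.}
Several ideas that we use come from Yannakakis' construction in~\cite{LY80}. These are measuring a connected graph by the pieces left after deleting one vertex, gluing such a piece onto an edge, taking disjoint copies of the instance, and passing to complements by Ramsey's theorem. Our integer is essentially the first entry of his $\alpha$-sequence. Replacing vertices by twins is a standard device. What we add is the star forest gap and the observation that it makes all other entries of the sequences unnecessary.

For classes closed under disjoint union, the lower bounds already follow from a version of Yannakakis' reduction by Fellows et al.~\cite{FGMN11}, as noted in~\cite{Kom18}. Section~\ref{sec:subexp} is only a mild streamlining of the algorithm in~\cite{Kom18}. It replaces the split into high and low degrees by a degree ordering, as is familiar from subgraph listing~\cite{CN85}.

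As reported by Tsur~\cite{Tsu26a}, two recent preprints~\cite{Cla26,Ope26} refute the ETH. We have not checked them and do not use them. A refutation makes Statements~1 and~2 vacuous as worded, but it does not affect their substance, which is the linear-size reduction. That reduction is used, for example, to transfer kernels between vertex deletion problems~\cite{Tsu26b}. We therefore prove it as an unconditional statement (Corollary~\ref{cor:reduction}) and derive the lower bounds from it.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite, simple, and undirected. We write $G[X]$ for the subgraph induced by~$X$, $N[v]$ for the closed neighborhood of~$v$, and $\alpha(G)$ for the largest size of an independent set. A matching is \emph{induced} if no further edge joins two of its endpoints. The disjoint union of $h$ stars with $h$ leaves each is denoted by~$hK_{1,h}$. A graph is \emph{subcubic} if all degrees are at most three. In such a graph, greedy selection finds an independent set with at least a quarter of the vertices.

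Graphs are given by adjacency lists, and hidden constants may depend on~$\Pi$. We take running time bounds to be nondecreasing, as we may, since $f(x)=o(x)$ implies $\max_{y\le x}f(y)=o(x)$. A \emph{reduction} is a polynomial-time many-one reduction. It is \emph{linear} if it increases $n+m$ by at most a constant factor.

The ETH asserts that \textsc{3-SAT} has no algorithm that is subexponential in the number of variables~\cite{IPZ01}. We start from the same problem as~\cite{Kom18}, namely \svc{}, the restriction of \vc{} to subcubic graphs. It is NP-hard~\cite{GJS76}, and under the ETH it has no $2^{o(n)}$-time algorithm~\cite{IPZ01,JS99}. We first turn it into the following promise problem.

\decprob{\hvc}{A graph~$G$ and an integer~$k$ such that either $G$ has a vertex cover of size at most~$k$, or $G-S$ contains an induced $hK_{1,h}$ for every set~$S$ of at most $k$ vertices.}{Does the first alternative hold?}

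\begin{theorem}\label{thm:stars}
For every fixed $h\ge1$, there is a linear reduction from \svc{} to \hvc{}.
\end{theorem}

\begin{proof}
Given an instance $(G_0,k_0)$, let $G$ consist of $6h$ disjoint copies of~$G_0$. Obtain~$B$ from~$G$ by replacing each vertex~$v$ with an independent set~$T_v$ of $4h$ twins, and each edge~$uv$ with all edges between $T_u$ and~$T_v$. Output $(B,k)$, where $k:=24h^2k_0$. The size grows by a constant factor.

If $G_0$ has a vertex cover of size at most~$k_0$, then $G$ has one of size at most~$6hk_0$. Its twins form a vertex cover of~$B$ of size at most~$k$.

Otherwise, $\alpha(G)\le |V(G)|-6h(k_0+1)$. Let $X$ be the set of vertices that remain after at most $k$ deletions from~$B$. Then
\begin{equation}\label{eq:large}
|X|\ \ge\ 4h\bigl(|V(G)|-6hk_0\bigr)\ \ge\ 4h\bigl(6h+\alpha(G)\bigr).
\end{equation}
Call a vertex $v$ of~$G$ \emph{heavy} if $|T_v\cap X|\ge h$, and \emph{light} if $0<|T_v\cap X|<h$. Call an edge of~$G$ \emph{good} if one endpoint is heavy and the other is heavy or light. For a good edge~$uv$, the set $X\cap(T_u\cup T_v)$ contains an induced~$K_{1,h}$. Let $M$ be inclusion-maximal among the induced matchings of~$G$ that consist of good edges. If $|M|\ge h$, then the stars on $h$ of its edges form an induced $hK_{1,h}$ in~$B[X]$, as required.

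Suppose that $|M|<h$, and let $Z$ consist of the endpoints of~$M$ and their neighbors. Since $G$ is subcubic, $|Z|\le 6|M|<6h$. Let $A$ and $L$ be the sets of heavy and of light vertices outside~$Z$. By maximality of~$M$, there is no good edge in $G-Z$, so no vertex of~$A$ has a neighbor in~$A\cup L$. Adding $A$ to a maximum independent set of~$G[L]$ shows that $\alpha(G)\ge |A|+|L|/4$. Thus
\[
|X|\ \le\ 4h|Z|+4h|A|+h|L|\ <\ 4h\bigl(6h+\alpha(G)\bigr),
\]
contradicting~\eqref{eq:large}.
\end{proof}

\section{Hardness for Classes that Contain Every Edgeless Graph}
\label{sec:hardness}

The idea is to view a forbidden graph as a star forest whose leaves have grown into small connected graphs. We choose the forbidden graph so that the largest of these is as small as possible.

\begin{definition}
A connected graph~$C$ is an \emph{$s$-flower} if it has a vertex~$c$, the \emph{center}, such that every component of $C-c$ has at most $s$ vertices. The vertex sets of these components are the \emph{petals}. Let $\mathcal C_s$ be the class of graphs all of whose components are $s$-flowers.
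\end{definition}

Thus $\mathcal C_0$ consists of the edgeless graphs, $\mathcal C_1$ consists of the star forests, and every graph lies in some~$\mathcal C_s$. Let $\Pi$ be nontrivial and hereditary with $\mathcal C_0\subseteq\Pi$, and let $s$ be the least integer with $\mathcal C_s\not\subseteq\Pi$. Then $s\ge1$ and $\mathcal C_{s-1}\subseteq\Pi$.

Fix \emph{any} graph $H\in\mathcal C_s\setminus\Pi$, fix a center in each of its components, and put $h:=|V(H)|$. For a petal~$P$ of~$H$, let $c_P$ be the center of its component. Since that component is connected, we can fix a neighbor $v_P\in P$ of~$c_P$. All these choices depend only on~$\Pi$.

\begin{construction}\label{cons:main}
Let $(G,k)$ be an instance of \hvc{}. For every ordered pair $(x,y)$ of adjacent vertices of~$G$ and every petal~$P$ of~$H$, attach a new copy of $H[P\cup\{c_P\}]$ by identifying $c_P$ with~$x$, $v_P$ with~$y$, and the edge $c_Pv_P$ with~$xy$. Let $G'$ be the resulting graph, and output $(G',k)$.
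\end{construction}

We call such a copy the \emph{$P$-gadget on $(x,y)$}. Its \emph{ends} are $x$ and~$y$, and its other vertices are \emph{inner}. A gadget has at most $s-1$ inner vertices, and they have no neighbors outside the gadget. Moreover, $G'[V(G)]=G$.

\begin{lemma}\label{lem:gadgets}
Construction~\ref{cons:main} is a linear reduction from \hvc{} to \pivd{}.
\end{lemma}

\begin{proof}
Each edge receives a constant number of gadgets of constant size. It remains to show:
\begin{quote}
$G$ has a vertex cover of size at most $k$ $\Leftrightarrow$ $G'-S'\in\Pi$ for some $S'$ with $|S'|\le k$.
\end{quote}

$\Rightarrow$: Let $S$ be a vertex cover of~$G$ of size at most~$k$. The vertices of $G-S$ are pairwise nonadjacent, and every gadget has an end in~$S$. Hence each component of $G'-S$ contains at most one vertex of~$G$. Take that vertex as its center, or any vertex if there is none. Each petal is then a connected set of inner vertices, so it lies in a single gadget and has at most $s-1$ vertices. Therefore $G'-S\in\mathcal C_{s-1}\subseteq\Pi$.

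$\Leftarrow$: Suppose that $G$ has no vertex cover of size at most~$k$, and let $S'$ be any set of at most $k$ vertices of~$G'$. Replace each inner vertex in~$S'$ by an end of its gadget. This gives a set $S\subseteq V(G)$ with $|S|\le k$. The set~$S'$ avoids the vertices of $G-S$ and all gadgets on the edges of $G-S$.

Let $F$ be the subgraph of~$H$ induced by the centers and the vertices~$v_P$. Its only edges are the edges~$c_Pv_P$. So $F$ is a star forest on at most $h$ vertices, and hence an induced subgraph of~$hK_{1,h}$. By the promise, there is an isomorphism~$\varphi$ from~$F$ to an induced subgraph of $G-S$. Add to this subgraph, for each petal~$P$, the $P$-gadget on $(\varphi(c_P),\varphi(v_P))$. The inner vertices of this gadget have no neighbors outside it, just as the vertices of~$P$ have no neighbors outside $P\cup\{c_P\}$ in~$H$. We thus obtain an induced copy of~$H$ in $G'-S'$. Since $\Pi$ is hereditary, $G'-S'\notin\Pi$.
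\end{proof}

For example, if $\Pi$ is the class of forests, then $s=2$, and we may take $H$, and thus every gadget, to be a triangle. If $\Pi$ is the class of graphs without an induced~$2K_2$, then $s=1$ and $G'=G$.\footnote{This example also shows why the star forest has to be induced. The argument in the arXiv version of~\cite{Kom18} counts copies that are merely vertex-disjoint, and it needs a repair at this point. For this~$\Pi$, its reduction adds one isolated edge to~$G$. If $G$ is $K_{1,3}$ with one edge subdivided, then $G$ has no vertex cover of size one, yet deleting an end of the added edge leaves no induced~$2K_2$.} The remaining classes are handled by complementation, as in~\cite{LY80,Kom18}.

\begin{corollary}\label{cor:reduction}
For every nontrivial hereditary~$\Pi$, there is a reduction from \svc{} to \pivd{} that maps $n$-vertex graphs to graphs with $O(n)$ vertices. If every edgeless graph is in~$\Pi$, then these graphs also have $O(n)$ edges.
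\end{corollary}

\begin{proof}
If every edgeless graph is in~$\Pi$, compose Theorem~\ref{thm:stars} with Lemma~\ref{lem:gadgets}, noting that a subcubic graph has $O(n)$ edges. Otherwise, the members of~$\Pi$ have bounded independence number and unbounded order. By Ramsey's theorem they contain arbitrarily large cliques, so every complete graph is in~$\Pi$. The complements of the members of~$\Pi$ therefore form a nontrivial hereditary class that contains every edgeless graph. Apply the reduction for that class and complement the output graph.
\end{proof}

Theorem~\ref{thm:ly} follows at once. So do the first two statements of Theorem~\ref{thm:main}. Indeed, if the output has $n'$ vertices and $m'$ edges, then $n'+\sqrt{m'}\le 2n'=O(n)$, and in the situation of Statement~2 also $n'+m'=O(n)$. An algorithm violating either statement would thus solve \svc{} in $2^{o(n)}$ time.

\section{Algorithms for Classes that Miss an Edgeless Graph}
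\label{sec:subexp}

It remains to prove Statements~3 and~4. As in~\cite{Kom18}, we use that a graph without large independent sets is dominated by few vertices. Choosing these vertices in order of degree confines the search to small sets.

\begin{lemma}\label{lem:list}
Fix $d\ge1$. Given a graph~$G$, one can list in $2^{O(\sqrt m)}n^{O(1)}$ time a family of vertex sets, each of size at most $d(\sqrt{2m}+1)$, that includes every set~$A$ with $\alpha(G[A])<d$.
\end{lemma}

\begin{proof}
Let $N^+[v]:=\{u\in N[v]\mid \deg(u)\ge\deg(v)\}$, with degrees taken in~$G$. If $N^+[v]$ contains $q$ neighbors of~$v$, then summing their degrees gives $q^2\le q\deg(v)\le 2m$. Hence $|N^+[v]|\le\sqrt{2m}+1$. For every set~$I$ of fewer than $d$ vertices, list all subsets of $\bigcup_{v\in I}N^+[v]$. This meets the bounds on size and time.

Now let $\alpha(G[A])<d$. Scan $A$ by nondecreasing degree, and put a vertex into~$I$ whenever it has no neighbor in~$I$ yet. Then $I$ is independent, so $|I|<d$. Every vertex of $A\setminus I$ has a neighbor in~$I$ that was scanned before it. Thus $A\subseteq\bigcup_{v\in I}N^+[v]$, and $A$ is listed.
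\end{proof}

\begin{proof}[Proof of Statements 3 and 4 of Theorem~\ref{thm:main}]
Suppose that the edgeless graph on $d$ vertices is not in~$\Pi$, so that all members of~$\Pi$ have independence number less than~$d$. We compute the largest order of an induced subgraph of~$G$ in~$\Pi$ and compare it with~$n-k$.

Such a subgraph uses fewer than $d$ isolated vertices of~$G$, and these are interchangeable. In $O(n+m)$ time we therefore discard isolated vertices until at most $d$ of them are left. At most $2m+d$ vertices remain. Lemma~\ref{lem:list} now leaves $2^{O(\sqrt m)}$ induced subgraphs to be tested for membership in~$\Pi$, each with $O(\sqrt m)$ vertices and at most $m$ edges. With a $2^{O(n)}$-time test, the total time is $2^{O(\sqrt m)}+O(n)$. With a $2^{o(m)}$-time test, it is $2^{o(m)}+O(n)$.

Conversely, recognizing $\Pi$ is the case $k=0$ of \pivd{}. For Statement~3, note that $2^{O(\sqrt m)}+O(n)$ is bounded by~$2^{O(n)}$. For Statement~4, first scan the adjacency lists and reject as soon as $d$ isolated vertices have been seen. This takes $O(m+d)$ time. If the graph is not rejected, then $n<2m+d$, and so $2^{o(m)}+O(n)$ is bounded by~$2^{o(m)}$.
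\end{proof}

\end{document}
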